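# TYPE II STRING DYNAMICS AT FINITE DISTANCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witten found that at infinity in the moduli space of toroidally compactified Type II strings, the lightest BPS states are either perturbative string states or Kaluza-Klein modes of eleven-dimensional supergravity. We prove that this alternative holds at finite distance, with arbitrary Ramond-Ramond fields, for all charged states below an explicit mass. The optimal such mass is determined exactly as a function of the BPS gap, in every dimension $4\le d\le 8$ and, for half-BPS charges, in $d=3$. We also bound the string coupling on the rest of moduli space.

## 1. Introduction

The analysis of Type II dynamics below ten dimensions in [1] rests on $U$-duality [2] and the BPS mass formula. One goes to infinity along a one-parameter subgroup and keeps the particles whose masses vanish fastest. These always fit into one of two charge lattices. One is the lattice of momenta and windings of a string on ${\bf T}^{10-d}$. The other is the lattice of momenta of eleven-dimensional supergravity on ${\bf T}^{11-d}$. We will call their $U$-duality images *string frames* and *eleven-dimensional frames*.

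This classification has since been extended to lower dimensions [3], generalized to the emergent string conjecture [4], and recast in terms of polytopes and symmetric spaces [5,6,7]. Those results are asymptotic. In the interior of moduli space, fundamental domains have been constructed [8], and the problem of maximizing BPS masses and tensions has been posed [9]. Some of the corresponding lattice problems were solved recently [10,11]. As far as I know, it has not been determined how far into the interior, or how high in the spectrum, the two-frame alternative holds. We will answer both questions.

We use Planck units, $16\pi G_d=(2\pi)^{d-3}$. Let $M$, the *gap*, be the smallest mass of a half-BPS charge in a given vacuum. Let $\gamma_r$ be Hermite's constant, so that a rank $r$ lattice with no non-zero vector shorter than $M$ has covolume at least $(M^2/\gamma_r)^{r/2}$. Define

$$\mu(M)=\left(\frac{M^2}{\gamma_{9-d}}\right)^{(9-d)/14},\tag{1.1}$$

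and let $M_c$ be the positive solution of $\mu(M_c)=M_c$. The known values of $\gamma_r$ [12] give the following table.

| $d$ | 8 | 7 | 6 | 5 | 4 | 3 |
|---|---|---|---|---|---|---|
| $\mu^7$ | $M$ | $\frac{\sqrt3}{2}M^2$ | $\frac{1}{\sqrt2}M^3$ | $\frac12M^4$ | $\frac1{\sqrt8}M^5$ | $\frac{\sqrt3}{8}M^6$ |
| $M_c$ | $1$ | $(3/4)^{1/10}$ | $2^{-1/8}$ | $2^{-1/3}$ | $2^{-3/4}$ | $\sqrt3/8$ |

The main result has two parts.

**(A)** *In every vacuum with $M\le M_c$, the charges of all states lighter than $\mu(M)$, BPS or not, lie in a single string frame or a single eleven-dimensional frame.*

**(B)** *For every $0<M\le M_c$, there is a vacuum of gap $M$ with three half-BPS charges of mass exactly $\mu(M)$ that lie in no common frame.*

So both the exponent and the coefficient in (1.1) are optimal. In particular, the lightest states obey the alternative of [1] whenever $M<M_c$, and can violate it at $M=M_c$. In four dimensions, a gap below about $0.59$ in Planck units is already enough. As one goes to infinity along any path, $M\to0$ and $\mu/M$ diverges like $M^{-(d-2)/7}$. Thus even asymptotically, (A) covers states parametrically heavier than those considered in [1].

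The only physical inputs are the $U$-duality charge lattice and the BPS bound. Nothing is claimed about neutral states or about the heterotic string. In $d=3$, which was set aside in [1], the objects have codimension two. There (A) and (B) are statements about half-BPS charges and their usual mass formula [13].

We treat an easy case in section two and set up the group theory in section three. Statements (A) and (B) are proved in section four. In section five we show that every vacuum, whatever its gap, has a string frame with explicitly bounded coupling.

## 2. An Example In Seven Dimensions

In $d=7$ a vacuum is a Euclidean lattice of rank five and covolume one. A primitive half-BPS charge is a lattice plane $P$, and its mass $|P|$ is the area of a unit cell. The planes of an eleven-dimensional frame are those through a given line. The planes of a string frame are those in a given hyperplane.

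Consider the planes with $|P|<\mu$, where $\mu^7=M^2/\gamma_2$. If every two of them meet in a line, then they all contain one line or all lie in one three-dimensional space. Either way they fit in a frame.

Otherwise two of them, $P$ and $P'$, span a hyperplane $H$, of covolume at most $|P||P'|<\mu^2$. Suppose that a third, $P''$, is not in $H$. It meets $H$ in the multiples of a lattice vector $v$. The lattice layers parallel to $H$ are more than $\mu^{-2}$ apart, so $|P''|<\mu$ forces $|v|<\mu^3$.

The vector $v$ lies outside one of the first two planes, say $P$. The projection of $P$ orthogonal to $v$ contains a non-zero vector of squared length at most $\gamma_2|P|$. A lift of this vector spans, together with $v$, a plane of squared area less than $\gamma_2\mu^7=M^2$. This contradicts the definition of $M$, so all the light planes lie in $H$.

The general proof has the same steps. Two light states that are not both momenta single out a light string, and a light D-brane of that string would force a state below the gap.

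## 3. Charges And Frames In Any Dimension

### 3.1. The Charge Lattice

Set $k=10-d$. For $d=8,7,\dots,3$, let $G$ be the split group $SL(3)\times SL(2)$, $SL(5)$, $Spin(5,5)$, $E_6$, $E_7$, $E_8$, with Lie algebra $\mathfrak g$ and maximal compact subgroup $K$. The charges form the Chevalley lattice $V_{\bf Z}$ in the representation $V=({\bf 3},{\bf 2})$, ${\bf 10}$, ${\bf 16}$, ${\bf 27}$, ${\bf 56}$, ${\bf 248}$.

The non-zero weights $\nu$ form one Weyl orbit. With roots of squared length two, they obey $\nu^2=(d-1)/(d-2)$. Let $v_\nu$ be the primitive weight vectors, and $|\cdot|_0$ the $K$-invariant norm in which they are orthonormal. A vacuum $g\in G$ defines the norm

$$|Q|=|g^{-1}Q|_0.\tag{3.1}$$

A charge is half-BPS if it is conjugate to a non-zero multiple of some $v_\nu$, and then $|Q|$ is its mass [1,13]. For a general charge in $d\ge4$, $|Q|$ is the root mean square of the absolute values of the central charge eigenvalues. The BPS bound is set by the largest of these, so every state of charge $Q$ has mass at least $|Q|$. It therefore suffices to study short vectors of $V_{\bf Z}$.

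The convex hull of the weights is a Gosset polytope, with two kinds of facets [14]. These are simplices with $k+1$ vertices and cross-polytopes with $2k$ vertices, and their edges are roots. This is the combinatorial content of the classification in [1]. The frames are the $G({\bf Z})$ images of the lattices spanned by the weight vectors of a facet.

We need two standard facts about Chevalley groups [15].

(1) Rational parabolic subgroups of a given type are all conjugate under $G({\bf Z})$. In particular, the lattice points in any $G({\bf Q})$ image of the span of a facet form a frame.

(2) Let $P$ be a parabolic subgroup containing the diagonal torus. By the Bruhat decomposition, any half-BPS charge can be moved by $P({\bf Q})$ to a multiple of some $v_\nu$.

### 3.2. Leading Parts

Ordering the weights by decreasing inner product with a vector $u$ gives a grading $V=V_0\oplus V_1\oplus\cdots$. A parabolic subgroup $P_u$ preserves each $V_0\oplus\dots\oplus V_\ell$. The *leading part* $\bar Q$ of a charge $Q$ is its non-zero component of highest level $\ell$.

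Write $g^{-1}=\kappa\,a\,m\,n$. Here $\kappa\in K$, $n$ is in the unipotent radical of $P_u$, and $a$ and $m$ are in the center and the semisimple part of its Levi subgroup. Since $n$ only adds terms of lower level,

$$|Q|\ge |am\bar Q|_0,\tag{3.2}$$

with equality at level zero. This inequality is what lets us allow arbitrary Ramond-Ramond fields. By fact (2), the leading part of a half-BPS charge is conjugate under the Levi subgroup to a multiple of some $v_\nu$.

Two gradings will be used. A primitive half-BPS charge $R$ can be taken to be $v_\nu$, and then $u=\nu$ gives the *circle grading*. Here $V_0$ is spanned by $R$, $V_1$ is the charge space in $d+1$ dimensions, and $m$ defines a vacuum in $d+1$ dimensions. Since $(\nu^2-1)/\nu^2=1/(d-1)$,

$$a=|R|\ \text{ on }V_0,\qquad a=|R|^{1/(d-1)}\ \text{ on }V_1.\tag{3.3}$$

Taking $u$ to be the center of a cross-polytope gives the *string grading*, with $m\in Spin(k,k)$. The levels are as follows [13].

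| $d$ | $V_0$ | $V_1$ | $V_2$ | $V_3$ | $V_4$ |
|---|---|---|---|---|---|
| 8, 7, 6 | vector | spinor | | | |
| 5 | vector | spinor | singlet | | |
| 4 | vector | spinor | vector | | |
| 3 | vector | spinor | adjoint + singlet | conjugate spinor | vector |

The element $a$ acts on $V_\ell$ as $T^{1/2}\lambda^{-\ell}$, where $T=1/\alpha'$ and $\lambda$ is the $d$-dimensional string coupling. The condition $\det a=1$ gives $\lambda^2=T^{(d-2)/2}$. In terms of the Narain norm $\|x\|=|mx|_0$, (3.2) reads

$$|Q|^2\ge T\lambda^{-2\ell}\|\bar Q\|^2.\tag{3.4}$$

The lattice at level zero is the even self-dual lattice $\Gamma^{k,k}$, whose pairing obeys $|(x,y)|\le\|x\|\,\|y\|$. Its half-BPS vectors are the non-zero null vectors.

Let $A\subset\Gamma^{k,k}$ be a primitive isotropic sublattice, with Narain covolume $c(A)$. The integral spinors $\psi$ annihilated by $A$ correspond to integral spinors $\psi_0$ of $A^\perp/A$. The $GL(A)$ factor in the stabilizer of $A$ acts on them by $\det^{1/2}$, so the same decomposition, now applied in $Spin(k,k)$, gives

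$$\|\psi\|^2=c(A)\,\|\psi_0\|^2.\tag{3.5}$$

In particular, a pure integral spinor, whose annihilator $L$ has rank $k$, obeys $\|\psi\|^2\ge c(L)$, with equality if it is primitive.

### 3.3. Pairs Of Half-BPS Charges

By fact (2), two half-BPS charges $Q,Q'$ can be moved together by $G({\bf Q})$ to multiples of $v_\nu,v_{\nu'}$. The number $\delta=(\nu-\nu')^2$ is an even integer, at most $4\nu^2$. So $\delta\le4$ for $d\ge5$, $\delta\le6$ for $d=4$, and $\delta\le8$ for $d=3$. We call the charges *adjacent* if $\delta\le2$. Equivalently, $Q'\in\mathfrak g\cdot Q$.

*Pairwise adjacent charges lie in a frame, and every non-zero vector in their span is half-BPS.*

To see this, first take $r$ distinct, pairwise adjacent weights, with sum $u$. Each has inner product $r\nu^2-r+1$ with $u$, while any other weight has inner product at most $r\nu^2-r$. They are therefore the vertices of a simplicial face, and $P_u$ preserves the span of their weight vectors.

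Now suppose inductively that some of our charges span such a subspace, and that $Q$ is another one, outside it. Use $P_u({\bf Q})$ to move $Q$ to a multiple of $v_\nu$. The subspace is unchanged and lies in $\mathfrak g\cdot v_\nu$, so $\nu$ is adjacent to all the earlier weights. In the end the charges span the subspace of a simplicial face, which lies in a facet. The root subgroups of that face generate the special linear group of the subspace, so all its non-zero vectors are half-BPS.

*Two charges with $\delta=4$ lie in exactly one frame. It is a string frame, and in it $(Q,Q')\ne0$.*

Indeed, for $u=\nu+\nu'$, both weights attain the maximal inner product $2\nu^2-2>0$ with $u$. So they lie in a facet, necessarily as opposite vertices of a cross-polytope. The other vertices are the remaining maximizers of the inner product, that is, the weights adjacent to both. The frame therefore spans

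$${\rm span}(Q,Q')+(\mathfrak g\cdot Q\cap\mathfrak g\cdot Q').\tag{3.6}$$

For uniqueness, note that any two charges in an eleven-dimensional frame are adjacent, as are two orthogonal null charges in a string frame. So any frame containing $Q,Q'$ is a string frame with $(Q,Q')\neq0$. Its $Spin(k,k)$ moves them to multiples of the weight vectors of two opposite vertices, and (3.6) holds again.

*Other Charges*

For $d\ge4$ we also need the orbit classification of [16,17,18]. Every non-zero charge has a *rank*, which is invariant under $G$ and rescaling and cannot increase in a limit. The charges of rank $\rho\le3$ are the conjugates of combinations, with non-zero coefficients, of $\rho$ weight vectors that are pairwise at $\delta=4$. Rank one means half-BPS. The other cases are as follows.

(1) A charge of rank two is a non-null vector in a string frame. The frame is rational because it is determined by the quadratic covariant $Q\times Q$.

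(2) In $d=5$, rank three means that the integer-valued cubic invariant $I_3$ is non-zero. The group $K$ brings any real charge to a combination of three weight vectors, on which $I_3$ is the product of the coefficients. Hence $|I_3(Q)|\le|Q|^3$.

(3) In $d=4$, rank three means that the integer-valued quartic invariant $I_4$ vanishes, while its symplectic gradient is a non-zero multiple of a primitive half-BPS charge $R$. In the circle grading of $R$, the leading part lies in $V_1={\bf 27}$ and has $I_3\ne0$.

(4) Rank four occurs only in $d=4$ and means $I_4\ne0$. With the central charge eigenvalues scaled so that $|Q|^2=\sum_{i=1}^4|z_i|^2$, one has
$$4I_4=2\sum|z_i|^4-\Big(\sum|z_i|^2\Big)^2+8\,{\rm Re}\,z_1z_2z_3z_4 .$$
Hence $|I_4(Q)|\le|Q|^4$.

There are no charges of rank three for $d\geq 6$.

## 4. The Light Spectrum

### 4.1. The Planck Masses

Call a sublattice of $V_{\bf Z}$ a *momentum lattice* if all its non-zero vectors are half-BPS. A primitive one of rank $r$ consists of the momenta on an $r$-torus in some dual description. Its covolume is the $(D-2)$-th power of the Planck mass in $D=d+r$ dimensions.

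Let $\Lambda>0$ be any mass that is no larger than any of these Planck masses with $D\le9$. That is,

$${\rm covol}(A)\ge\Lambda^{d-2+r}\tag{4.1}$$

for every momentum lattice $A$ of rank $0\le r\le9-d$. The case $r=0$ says that $\Lambda\le1$.

Let $S$ be the set of non-zero charges with $|Q|<\Lambda$, restricted to half-BPS charges if $d=3$. We will prove the following statement, which holds in every vacuum and implies (A).

*The set $S$ lies in a single frame. Either it generates a momentum lattice, or it lies in a string frame with $\lambda<\Lambda^{(d-2)/2}$.*

### 4.2. Finding The String

First, $S$ has no element of rank above two. For rank three in $d=5$, or rank four in $d=4$, integrality of the invariant gives $|Q|\ge1$. For rank three in $d=4$, (3.2), (3.3) and (4.1) give

$$|Q|^3\ge|R|\,|I_3(\bar Q)|\ge|R|\ge\Lambda^3.$$

Second, $S$ has no half-BPS pair with $\delta>4$. If $\nu'=-\nu$, then $Q$ and $Q'$ have a non-zero integer pairing under the symplectic form of the ${\bf 56}$ or the invariant form of the ${\bf 248}$. These forms are bounded by the product of the norms, so $|Q||Q'|\ge1$.

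The only other case is $d=3$, $\delta=6$, where $\nu+\nu'$ is a root. Then $[Q,Q']$ is a non-zero integer multiple of a primitive half-BPS charge $R$. In the circle grading of $R$, both leading parts lie in $V_1={\bf 56}$, and the integer is their symplectic pairing. By (3.2), (3.3) and (4.1), $|Q||Q'|\ge|R|\ge\Lambda^2$.

If $S$ consists of pairwise adjacent half-BPS charges, we are done by section 3.3. Otherwise $S$ contains a pair with $\delta=4$ or a charge of rank two. In either case there is a string frame containing $Q,Q'\in S$, possibly equal, with $(Q,Q')\ne0$. Then

$$T\le T\|Q\|\,\|Q'\|=|Q||Q'|<\Lambda^2.\tag{4.2}$$

This is the claimed bound on $\lambda$, and in particular $\lambda<1$. It remains to show that this frame contains all of $S$.

### 4.3. Excluding The Branes

Set $N=\Lambda^2/T>1$. An isotropic sublattice $A\subset\Gamma^{k,k}$ of rank $r$ is a momentum lattice of covolume $T^{r/2}c(A)$. So (4.1) becomes

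$$c(A)\ge\lambda^2N^{(d-2+r)/2},\qquad 0\le r\le k-1.\tag{4.3}$$

Suppose that some element of $S$ has leading part $x$ at level $\ell\ge1$. By (3.4), $\lambda^{-2\ell}\|x\|^2<N$. We will show that in fact

$$\lambda^{-2\ell}\|x\|^2\ge N^2,\tag{4.4}$$

a contradiction. There are four cases.

(1) *$x$ is a pure spinor.* This covers all odd levels in $d=3$. Let $L$ be the annihilator of $x$. Since $L=L^\perp$ and $(Q,Q')\ne0$, one of $Q,Q'$ pairs non-trivially with $L$. It defines a non-zero vector $w$ in the dual lattice of $L$, of length less than $N^{1/2}$. The kernel $A$ of $w$ has rank $k-1=9-d$, and $c(A)\le c(L)\|w\|$. By (3.5) and (4.3),

$$\|x\|^2\ge c(L)>N^{-1/2}c(A)\ge\lambda^2N^3.\tag{4.5}$$

As $\lambda<1$, this gives (4.4). This is the step that involves the nine-dimensional Planck mass.

(2) *$x$ is a spinor that is not pure.* This requires $k\ge4$, so $4\le d\le6$. A leading part is a limit of rescaled conjugates of the original charge, so $x$ has rank two. Write spinors as even forms. By Igusa's classification [19], an impure spinor is conjugate over ${\bf C}$, up to scale, to $1+e_{1234}$ or, if $k=6$, possibly to $1+e_{1234}+e_{1256}$ or $1+e_{123456}$. The last two have rank three and four.

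So $x$ is of the first type, and its annihilator $A$ has rank $k-4=6-d$. The corresponding $\psi_0$ is a non-null integral spinor of $\Gamma^{4,4}$. By triality these spinors themselves form an even Narain lattice, so $\|\psi_0\|^2\ge2$. Then (3.5) and (4.3) give $\|x\|^2\ge2\lambda^2N^2$.

(3) *$\ell=2$.* If $d=4$ and $x$ is not null, then $\|x\|^2\ge2$, while (4.3) with $r=0$ gives $\lambda^{-4}\ge N^2$.

Otherwise $x$ is a non-zero integer in $d=5$, a null vector in $d=4$, or a conjugate of a root vector of $so(7,7)$ in $d=3$. In each case it is an integer multiple of the top exterior power of an isotropic lattice $A$ of rank $5-d$. Hence $\|x\|^2\ge c(A)^2\ge\lambda^4N^3$.

(4) *$\ell=4$.* Here $d=3$ and $x$ is a null vector. Equation (4.3) with $r=1$ gives $\|x\|^2\ge\lambda^4N^2$, so $\lambda^{-8}\|x\|^2\geq N^2$.

This establishes (4.4), and with it the statement of section 4.1.

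### 4.4. Dependence On The Gap

To deduce (A), we check that $\Lambda=\mu(M)$ obeys (4.1). Set $j=9-d$ and $y=M^2/\gamma_j\le1$. Since $\gamma_1\le\dots\le\gamma_6$, a momentum lattice of rank $r\le j$ has covolume at least $y^{r/2}$. On the other hand,

$$\mu^{d-2+r}=y^{\,j(7-j+r)/14},\qquad \frac{j(7-j+r)}{14}-\frac r2=\frac{(7-j)(j-r)}{14}\ge0 .$$

So $\mu^{d-2+r}\le y^{r/2}$, which proves (A).

### 4.5. Vacua That Attain The Bound

For $j=1,\dots,6$, Hermite's constant is attained by the root lattices $A_1,A_2,A_3,D_4,D_5,E_6$ [12]. For these, the product of the minimal squared lengths of the lattice and its dual is

$$\beta=1,\ \tfrac43,\ \tfrac32,\ 2,\ 2,\ \tfrac83 .$$

In each case $\beta\ge\gamma_j$.

Choose $0<s\le1$, and let $A$ be the rank $j$ root lattice rescaled to have minimal squared length $s$. Compactify Type IIA on the product of a self-dual circle and the $j$-torus whose momentum lattice, in string units, is $A$. Set the $B$-field and all other axions to zero, and choose

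$$\lambda^2=c(A)=(s/\gamma_j)^{j/2}\le1.\tag{4.6}$$

The full momentum lattice is $L={\bf Z}\oplus A$, with $c(L)=\lambda^2$. The winding lattice is $L^*={\bf Z}\oplus A^*$.

We claim that the gap is $M^2=sT$. The shortest vectors of $A$ have this mass. By (3.4), it is enough to check that $\lambda^{-2\ell}\|x\|^2\ge s$ for the leading part $x$ of any half-BPS charge.

(1) If $x$ is a vector, then $\|x\|^2\ge\min(s,1,\beta/s)=s$. If $x$ is the singlet in $d=5$, then $\|x\|\ge1$.

(2) The integral spinors form the orthogonal sum $\bigoplus_i\wedge^iL^*$, with squared norms multiplied by $c(L)$. The component of lowest degree of a pure spinor is decomposable, so $\|x\|^2\ge c(L)\,{\rm covol}(F)^2$ for some sublattice $F\subset L^*$. Every sublattice of $A^*$ has covolume at least one by Hermite's inequality, since $\beta/s\ge\gamma_j$. The same then holds in ${\bf Z}\oplus A^*$. Thus $\|x\|^2\ge\lambda^2$.

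(3) At level two in $d=3$, $\|x\|$ is at least the covolume of a plane in $\Gamma^{7,7}$, so $\|x\|^2\ge3s^2/4$. Since $\lambda^4=3s^6/64$, we get $\lambda^{-4}\|x\|^2\ge16$.

This proves the claim. As $s$ runs over $(0,1]$, the gap $M^2=s\,(s/\gamma_j)^{j/(d-2)}$ runs over $(0,M_c^2]$. Moreover,

$$\mu(M)^{14}=(sT/\gamma_j)^j=T^j\lambda^4=T^7,$$

so $\mu(M)=T^{1/2}$.

Now consider one unit of momentum on the self-dual circle, one unit of winding on it, and the D0-brane, which is the primitive pure spinor annihilated by $L$. The first two have mass $T^{1/2}$. So does the third, by (3.5) and (4.6). The first two are at $\delta=4$, so by section 3.3 the only frame containing them is the string frame we started with. That frame does not contain the D0-brane. This proves (B).

The example also explains the form of (1.1). The three charges become degenerate at a special point of the nine-dimensional theory, and $\mu$ is the smallest nine-dimensional Planck mass compatible with the gap $M$.

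## 5. On The Rest Of Moduli Space

The vacua with $M\ge M_c$ form a compact region of moduli space, in which the lightest states need not select a frame. One can still ask how strong the coupling there must be. Let $b_d$ be the supremum over all vacua of the smallest value of $\lambda^4=T^{d-2}$ among string frames.

For $d\ge6$ this is a solved lattice problem. In $d=8$ and $d=7$, $T$ is the length of a primitive vector in a lattice of covolume one and rank three or five. Hence $b_8=\gamma_3^3=2$ and $b_7=\gamma_5^{5/2}=\sqrt8$. In $d=6$, $T$ is the length of a primitive null vector in $\Gamma^{5,5}$.

Mehra [11], using results of Poor and Yuen [20], proved that every Narain lattice $\Gamma^{k,k}$ has a non-zero null vector of squared length at most

$$\sigma_k=2,\ \tfrac83,\ 3\qquad\text{for }k=5,6,7,\tag{5.1}$$

and that these values are optimal. Thus $b_6=4$.

For the exceptional groups we use an argument modeled on Mordell's inequality for Hermite's constants, which was extended to algebraic groups in [21]. Given a vacuum, let $T$ be the smallest tension of any string frame. Applying (5.1) in that frame gives $M^2\le\sigma_kT$.

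Next take the circle grading of a lightest half-BPS charge $R$. The resulting vacuum in $d+1$ dimensions has a string frame whose tension $T'$, in its own Planck units, obeys $T'^{\,d-1}\le b_{d+1}$. By an integral Levi transformation we may take this frame to be spanned by weight vectors. Its cross-polytope is the vertex figure at $R$ of a cross-polytope in $d$ dimensions.

Choose a Borel subgroup preserving $R$ and this larger frame. The tension of either frame is the product of the factors by which the diagonal part of the vacuum scales two opposite vertices. Taking both vertices in $V_1$ and using (3.3), we find that the larger frame has tension $M^{2/(d-1)}T'$. Since $T$ is minimal,

$$T^{d-1}\le M^2b_{d+1}\le\sigma_kT\,b_{d+1},$$

and therefore $b_d\le\sigma_{10-d}\,b_{d+1}$. Starting from $b_6=4$, we get

$$b_5\le8,\qquad b_4\le\tfrac{64}{3},\qquad b_3\le64.\tag{5.2}$$

So every vacuum has a string frame with $\lambda<1.69$ in five dimensions, $\lambda<2.15$ in four, and $\lambda<2.83$ in three. Unlike (1.1), these three bounds are not claimed to be optimal.
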